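\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sph}{Sph}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stability chambers and cluster tori of type~$A$ \protect\\by a monotonicity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a quiver of type $A$, Allegretti constructed a local biholomorphism from a space of stability conditions to a cluster variety. He proved that a point of a chamber, once rescaled by a small parameter $\hbar$ in the right half plane, is sent to the corresponding cluster torus. We give a short proof of this theorem that uses no WKB approximation, exact or classical. It rests on the fact that a single quadratic expression in a solution of the Schr\"odinger equation increases along a trajectory. We also include a direct proof that the map is a local biholomorphism.
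\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From stability conditions to the cluster variety}

The subject of this paper is the map
\[
F:\Sigma(A_n)\rightarrow\mathcal{X}(A_n)
\]
introduced by Allegretti~\cite{A}. Its source is a space of Bridgeland stability conditions for the $A_n$ quiver, and its target is the cluster Poisson variety of that quiver. Throughout, $n\geq1$ and $m=n+3$.

Both spaces have concrete models. By work of Bridgeland and Smith~\cite{BS} and Ikeda~\cite{Ikeda}, a point $\sigma\in\Sigma(A_n)$ amounts to a polynomial
\begin{equation}
\label{eqn:P}
P(z)=P_a(z)=z^{n+1}+a_{n-1}z^{n-1}+\dots+a_1z+a_0
\end{equation}
with simple zeros. Following Fock and Goncharov~\cite{FG}, one describes $\mathcal{X}(A_n)$ by configurations of points of $\mathbb{CP}^1$ indexed by the vertices of an $m$-gon. Each triangulation $T$ of this polygon contributes a torus $\mathcal{X}_T$, consisting of the configurations that take different values at the two ends of every edge of~$T$.

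The link between the models is the equation $y''=Py$. For each $k\in\mathbb{Z}/m\mathbb{Z}$, it has a line of solutions that are \emph{subdominant}, meaning that they decay, in the Stokes sector
\[
\mathscr{S}_k=\left\{z\neq0:\left|\arg z-2\pi k/m\right|<\pi/m\right\}.
\]
These $m$ lines in the two-dimensional space of solutions form the configuration $F(\sigma)$. In~\cite{A}, results of Sibuya~\cite{Sibuya} and Bakken~\cite{Bakken} are quoted to show that $F$ lands in the cluster variety and is a local biholomorphism. We prove both facts in Theorem~\ref{thm:local}.

\subsection{Chambers and tori}

The space $\Sigma(A_n)$ is divided by walls into open chambers. For $\sigma$ in a chamber, the horizontal trajectories of $P(z)dz^{\otimes2}$ determine a triangulation of the $m$-gon, the \emph{WKB triangulation} of~$\sigma$. The group $\mathbb{C}$ acts on $\Sigma(A_n)$, and for $\Re\hbar>0$ we put
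\[
F_\hbar(\sigma)=F(s\cdot\sigma),\qquad \hbar=e^{i\pi s},\quad |\Re s|<1/2.
\]
Write $\mathbb{H}(\epsilon)=\{\hbar\in\mathbb{C}:|\hbar|<\epsilon,\ \Re\hbar>0\}$. Our main purpose is to give a simple proof of the following result.

\begin{theorem}[\cite{A}, Theorem~1.1]
\label{thm:main}
Let $\sigma$ be a point of a chamber of $\Sigma(A_n)$, with WKB triangulation~$T$. There is an $\epsilon>0$ such that $F_\hbar(\sigma)\in\mathcal{X}_T$ for every $\hbar\in\mathbb{H}(\epsilon)$.
\end{theorem}

One has to show that no nonzero solution of $\hbar^2y''=Py$ decays at both ends of an edge of~$T$. Parametrize the edge so that $P(z)\dot z^2=1$, and put $u(t)=y(z(t))$ and $v=\hbar\dot u$. Then
\[
\frac{d}{dt}\Re(\bar uv)\geq\left(\Re\frac1\hbar-\frac{|P'|}{4|P|^{3/2}}\right)\left(|u|^2+|v|^2\right).
\]
If $\Re(1/\hbar)$ is large, the function $\Re(\bar uv)$ is strictly increasing, so it cannot tend to zero at both ends. This proves the claim for $\hbar$ in a disk tangent to the imaginary axis at~$0$. Tilting the trajectory slightly to either side rotates the disk, and the two rotated disks cover a half disk $\mathbb{H}(\epsilon)$. This is the entire argument.

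\subsection{Comparison with earlier work}

The idea of comparing subdominant solutions along the edges of the WKB triangulation comes from Gaiotto, Moore, and Neitzke~\cite{GMN}. The proof of Theorem~\ref{thm:main} in~\cite{A} uses the Borel summability of WKB series, a theorem of Koike and Sch\"afke quoted from~\cite{IN}. The extension to surfaces in~\cite{Voros} also uses Borel summation. For a proof of summability, see Nikolaev~\cite{Nikolaev}.

The most elementary earlier route that we know is the classical WKB method with error bounds~\cite{Olver}. It was applied to Fock--Goncharov coordinates in Masoero's appendix to~\cite{BM} and by Degano and Masoero~\cite{DM}. There one starts from an approximate solution, checks that its error term is integrable along the curve, solves a Volterra equation with bounds uniform in~$\hbar$, and identifies the result with a subdominant solution. Our proof replaces these steps by the inequality above, which needs only that $|P'|/|P|^{3/2}$ is bounded along the curve. The WKB methods also give the asymptotics of the cluster coordinates, which are not part of Theorem~\ref{thm:main} and which we do not address.

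The tools we use are classical. Our inequality is a weighted form of Hille's Green's transform~\cite{Hille}, and indefinite quadratic Lyapunov functions are standard in the theory of exponential dichotomies~\cite{Coppel}. Varying the phase to enlarge a domain in $\hbar$ is familiar from Borel summation. Dumas~\cite{Dumas} controls holonomy along trajectories on closed surfaces by a different, geometric method. Our contribution is the observation that monotonicity and tilting suffice for Theorem~\ref{thm:main}. For Theorem~\ref{thm:local} we claim no new idea. Its proof is a compact version of the usual argument that an infinitesimal isomonodromic deformation produces an entire function of controlled growth; compare~\cite{Sibuya,Bakken,Alley}.

Apart from textbook analysis, we take from the literature only what is needed to define $F$ and $T$: the models of the two spaces, the basic structure of trajectories, and the Hsieh--Sibuya existence theorem. The last concerns bounded sets of coefficients and gives no information about the limit $\hbar\to0$.

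\subsection{Organization}

Section~\ref{sec:quad} treats trajectories and their tilts, and Section~\ref{sec:conf} treats configurations. In Section~\ref{sec:main} we construct the map in terms of polynomials and prove its properties. Section~\ref{sec:stab} restates the results for stability conditions. The proof of Theorem~\ref{thm:main} is in Subsection~\ref{sec:generic}; it uses only Lemma~\ref{lem:tilt} and the definition of the map.

\section{Quadratic differentials}
\label{sec:quad}

\subsection{Generic trajectories}

For $a\in\mathbb{C}^n$, let $P=P_a$ be the polynomial~\eqref{eqn:P}. Primes denote derivatives in $z$, and dots denote derivatives in a real parameter~$t$. We write $\omega=e^{2\pi i/m}$ and use principal branches for fractional powers. The group $\mathbb{C}^*$ acts on $\mathbb{C}^n$ by $(\tau\cdot a)_j=\tau^{n+1-j}a_j$, so that
\begin{equation}
\label{eqn:scaling}
\tau^2P_{\tau\cdot a}(\tau z)=\tau^mP_a(z).
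\end{equation}

\begin{definition}
\label{def:trajectory}
Let $\theta\in\mathbb{R}$ and $p,q\in\mathbb{Z}/m\mathbb{Z}$. A \emph{generic trajectory of phase $\theta$ from $p$ to $q$} is a smooth path $z:\mathbb{R}\to\mathbb{C}$ that tends to $\infty$ at both ends and satisfies
\[
P(z)\dot z^2=e^{2i\theta},\qquad
\lim_{t\to-\infty}\arg z(t)=\frac{2\pi p+2\theta}{m},\qquad
\lim_{t\to+\infty}\arg z(t)=\frac{2\pi q+2\theta}{m},
\]
with arguments taken modulo $2\pi$.
\end{definition}

We recall the standard picture for $\theta=0$; see~\cite{Strebel} or~\cite[Section~3]{BS}. A horizontal trajectory of $P(z)dz^{\otimes2}$ that tends to $\infty$ does so in one of the directions $2\pi k/m$. If both of its ends tend to $\infty$, then parametrizing it by the length $\int|P|^{1/2}|dz|$ gives a generic trajectory of phase~$0$.

Call $P$ \emph{saddle-free} if its zeros are simple and no horizontal trajectory has zeros at both ends. In this case the horizontal trajectories leaving the zeros cut the plane into finitely many regions. Each is mapped biholomorphically by $\int\sqrt P\,dz$ onto a horizontal strip or a half plane, and is swept out by generic trajectories with the same ends $\{p,q\}$. These pairs are the edges of a triangulation of the $m$-gon with vertex set $\mathbb{Z}/m\mathbb{Z}$, called the \emph{WKB triangulation}. The strips give its diagonals and the half planes give its sides.

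Differentiating $P(z)\dot z^2=e^{2i\theta}$, we find that along any generic trajectory
\begin{equation}
\label{eqn:geodesic}
\ddot z=b\dot z,\qquad b=-\frac{P'(z)\dot z}{2P(z)}.
\end{equation}
The function $|b|=|P'|/(2|P|^{3/2})$ is continuous in $t$ and tends to zero at both ends. Hence \emph{$b$ is bounded}.

\subsection{Tilting a trajectory}

The next fact is well known, and is the reason that chambers are preserved by small rotations. We include a proof for completeness.

\begin{lemma}
\label{lem:tilt}
If there is a generic trajectory of phase $0$ from $p$ to $q$, then there is one of phase $\theta$ from $p$ to $q$ whenever $|\theta|$ is sufficiently small.
\end{lemma}

\begin{proof}
Let $z_0$ be the given trajectory. Let $z_\theta$ be the maximal solution of~\eqref{eqn:geodesic} with initial position $z_0(0)$ and initial velocity $e^{i\theta}\dot z_0(0)$. It satisfies $P(z_\theta)\dot z_\theta^2=e^{2i\theta}$.

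The coordinate $\zeta=\frac2m(\omega^{-q}z)^{m/2}$ identifies $\mathscr{S}_q$ with the right half plane, and $d\zeta^2=z^{n+1}dz^2$. Choose $R$ so large that $\rho=(z^{n+1}/P)^{1/2}$ satisfies $|\rho-1|<1/4$ on $U=\{\Re\zeta>R\}$. While $z_\theta$ is in $U$, it obeys $\dot\zeta=\pm e^{i\theta}\rho$ with a constant sign. Since $\Re\zeta\to+\infty$ along $z_0$, there is a time $t_0>0$ at which $z_0$ is in $U$ and the sign is~$+$. By continuous dependence on initial data, the same holds for $z_\theta$ at time $t_0$ when $|\theta|$ is small.

From then on $\Re\dot\zeta>1/2$ and $|\dot\zeta|<2$. So $z_\theta$ exists and stays in $U$ for all $t\geq t_0$, and tends to~$\infty$. It follows that $\dot\zeta\to e^{i\theta}$, hence $\arg\zeta\to\theta$, which is the required limit of $\arg z_\theta$. For the other end, replace $t$ by $-t$ and $q$ by~$p$.
\end{proof}

\section{Configurations of points in $\mathbb{CP}^1$}
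\label{sec:conf}

\begin{definition}
A \emph{configuration} is a tuple $(c_k)_{k\in\mathbb{Z}/m\mathbb{Z}}$ of points of $\mathbb{CP}^1$, taken up to $PGL_2(\mathbb{C})$. It is \emph{generic} with respect to a triangulation $T$ of the $m$-gon if $c_p\neq c_q$ for every edge $\{p,q\}$ of $T$, sides included. We write $\mathcal{X}_T$ for the set of these configurations and $\mathcal{X}^*$ for the union of the sets $\mathcal{X}_T$.
\end{definition}

The set $\mathcal{X}^*$ is a complex manifold of dimension $n$, not necessarily Hausdorff. To obtain a chart, one uses $PGL_2(\mathbb{C})$ to hold three distinct entries fixed and takes the other $n$ entries as coordinates. The following criterion appears in~\cite[Section~3.2]{A}, with essentially the same proof.

\begin{lemma}
\label{lem:three}
A configuration lies in $\mathcal{X}^*$ if it takes at least three values and $c_k\neq c_{k+1}$ for all~$k$.
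\end{lemma}

\begin{proof}
We use induction on the number of vertices. If some value occurs at only one vertex, as happens for a triangle, draw all the diagonals from that vertex. Otherwise choose $k$ with $c_{k-1}\neq c_{k+1}$, which is possible since there are more than two values. Cut off the triangle with vertices $k-1,k,k+1$. No value is lost, so the induction hypothesis applies to the remaining polygon.
\end{proof}

\section{The main construction}
\label{sec:main}

\subsection{Subdominant solutions}

For large $z$, expand $\sqrt{P_a(z)}=z^{(n+1)/2}(1+O(z^{-2}))$ in descending powers of $z$. Let $w(z,a)$ be the termwise primitive of this series, where a term $z^{-1}$ is integrated to $\log z$.

\begin{theorem}[\cite{HS}; \cite{Sibuya}, Theorem~6.1]
\label{thm:HS}
The equation $y''=P_ay$ has a solution $Y(z,a)$, entire in $(z,a)$, such that
\[
Y(z,a)=z^{-(n+1)/4}e^{-w(z,a)}(1+o(1))\qquad\text{as $z\to\infty$},
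\]
uniformly for $z$ in closed subsectors of $|\arg z|<3\pi/m$ and $a$ in compact sets.
\end{theorem}

In particular, with the same uniformity,
\begin{equation}
\label{eqn:rough}
Y(z,a)=\exp\left(-\tfrac2mz^{m/2}+r(z,a)\right),\qquad r(z,a)=O(|z|^{n/2}),
\end{equation}
where $r$ is holomorphic. By~\eqref{eqn:scaling}, the functions
\[
Y_k(z,a)=Y(\omega^{-k}z,\omega^{-k}\cdot a),\qquad k\in\mathbb{Z}/m\mathbb{Z},
\]
also solve $y''=P_ay$. Formula~\eqref{eqn:rough} shows that $Y_k\to0$ and $Y_{k+1}\to\infty$ in closed subsectors of $\mathscr{S}_k$. Cauchy's estimate gives $Y_k'\to0$ there as well. In particular, $Y_k$ and $Y_{k+1}$ are linearly independent.

Let $y_1,y_2$ be any basis of solutions, and write $W(y_1,y_2)=y_1y_2'-y_1'y_2$ for the Wronskian. Expanding $y_1$ and $y_2$ in the basis $Y_k,Y_{k+1}$, we see that $y_1/y_2$ converges along every ray in $\mathscr{S}_k$ to the \emph{asymptotic value}
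\begin{equation}
\label{eqn:values}
c_k=\frac{W(y_1,Y_k)}{W(y_2,Y_k)}\in\mathbb{CP}^1.
\end{equation}
Thus $c_p=c_q$ if and only if $Y_p$ and $Y_q$ are proportional. A change of basis moves all the $c_k$ by one M\"obius transformation.

\begin{definition}
Let $H(a)$ be the configuration $(c_k)$. For $\Re\hbar>0$, let $H_\hbar(a)=H(\hbar^{-2/m}\cdot a)$.
\end{definition}

\subsection{Monotonicity and genericity}
\label{sec:generic}

\begin{proposition}
\label{prop:monotone}
Let $z(t)$ be a generic trajectory for $P_a$ of phase $\theta\in(-\pi/2,\pi/2)$ from $p$ to~$q$, and put $M=\frac12\sup|b|$. If $\Re\hbar>0$ and $\Re(e^{i\theta}/\hbar)>M$, then the configuration $H_\hbar(a)$ has $c_p\neq c_q$.
\end{proposition}

\begin{proof}
Put $\tau=\hbar^{-2/m}$ and $\kappa=e^{i\theta}/\hbar$. By~\eqref{eqn:scaling}, the function $y(z)=Y_p(\tau z,\tau\cdot a)$ is a nonzero solution of $\hbar^2y''=P_ay$. Define
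\[
u(t)=y(z(t)),\qquad v(t)=\kappa^{-1}y'(z(t))\dot z(t).
\]
These functions have no common zero. Since $P_a(z)\dot z^2=e^{2i\theta}$ and $\ddot z=b\dot z$, they satisfy
\[
\dot u=\kappa v,\qquad \dot v=\kappa u+bv.
\]
Therefore
\begin{equation}
\label{eqn:monotone}
\frac{d}{dt}\Re(\bar uv)=(\Re\kappa)\left(|u|^2+|v|^2\right)+\Re(b\bar uv)\geq(\Re\kappa-M)\left(|u|^2+|v|^2\right)>0.
\end{equation}

As $t\to-\infty$ and $t\to+\infty$, the argument of $\tau z(t)$ tends to
\[
\frac{2\pi k}{m}+\frac2m(\theta-\arg\hbar)
\]
with $k=p$ and $k=q$ respectively. We have $|\theta-\arg\hbar|<\pi$ and $\Re\kappa>0$, so in fact $|\theta-\arg\hbar|<\pi/2$. The two ends of the path $\tau z(t)$ therefore lie in closed subsectors of $\mathscr{S}_p$ and $\mathscr{S}_q$.

Suppose that $c_p=c_q$. Then $Y_p(\,\cdot\,,\tau\cdot a)$ is a multiple of $Y_q(\,\cdot\,,\tau\cdot a)$, so $y$ and $y'$ tend to zero at both ends of the trajectory. So does $|\dot z|=|P_a(z)|^{-1/2}$. Hence $\Re(\bar uv)\to0$ as $t\to\pm\infty$, contradicting~\eqref{eqn:monotone}.
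\end{proof}

\begin{theorem}
\label{thm:generic}
Let $P_a$ be saddle-free, with WKB triangulation $T$. There is an $\epsilon>0$ such that $H_\hbar(a)\in\mathcal{X}_T$ for every $\hbar\in\mathbb{H}(\epsilon)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tilt}, there is a $\theta\in(0,\pi/4)$ such that the ends of each edge of $T$ are joined by generic trajectories of both phases $\pm\theta$. Choose $M>0$ with $|b|\leq2M$ on these finitely many trajectories, and set $\epsilon=(\sin\theta)/M$. Given $\hbar\in\mathbb{H}(\epsilon)$, choose the sign so that $\pm\arg\hbar\geq0$. Then $|{\pm\theta}-\arg\hbar|\leq\pi/2-\theta$, and so
\[
\Re(e^{\pm i\theta}/\hbar)\geq\frac{\sin\theta}{|\hbar|}>M.
\]
Proposition~\ref{prop:monotone} now applies to every edge of~$T$.
\end{proof}

The same proposition gives an explicit bound with a constant independent of~$n$. It is not needed elsewhere in the paper.

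\begin{proposition}
Let $P_a$ be saddle-free, with WKB triangulation $T$, and let $h$ be the least height of its horizontal strips. Then $H_\hbar(a)\in\mathcal{X}_T$ whenever $\Re(1/\hbar)>4/h$.
\end{proposition}

\begin{proof}
Since $c_k\neq c_{k+1}$ always holds, we need only consider diagonals. Represent a diagonal by the middle trajectory $z(t)$ of its strip. Then $z(t)$ extends to a univalent function on $|\Im t|<h/2$. Bieberbach's inequality~\cite[Chapter~2]{Duren} says that a univalent holomorphic function $f$ on a disk of radius $R$ has $|f''/f'|\leq4/R$ at the center. Hence $|b|=|\ddot z/\dot z|\leq8/h$ for real $t$, and we apply Proposition~\ref{prop:monotone} with $\theta=0$.
\end{proof}

\subsection{The local biholomorphism property}

The remaining properties of $H$ come from Liouville's theorem. We cover the plane by the closed sectors $V_k=\{2\pi k/m\leq\arg z\leq2\pi(k+1)/m\}$.

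\begin{lemma}
\label{lem:growth}
Fix $a\in\mathbb{C}^n$. As $z\to\infty$ in $V_k$, we have
\[
Y_kY_{k+1}=O(|z|^{-(n+1)/2}),\qquad
\frac{1}{Y_l}\frac{\partial Y_l}{\partial a_j}=O(|z|^{n/2})\quad\text{for $l=k,k+1$ and all $j$}.
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:HS} applies to both $Y_k$ and $Y_{k+1}$ on $V_k$. The two exponents $w(\omega^{-l}z,\omega^{-l}\cdot a)$ are primitives of square roots of $P_a$, and their leading terms are opposite. Their sum is therefore constant, which gives the first estimate. The second follows from Cauchy's estimate in the variable $a$, applied to the function $r$ in~\eqref{eqn:rough}.
\end{proof}

\begin{theorem}[Sibuya~\cite{Sibuya}, Bakken~\cite{Bakken}]
\label{thm:local}
The map $H$ takes values in $\mathcal{X}^*$, and $H:\mathbb{C}^n\to\mathcal{X}^*$ is a local biholomorphism.
\end{theorem}

\begin{proof}
We know that $c_k\neq c_{k+1}$. If there were only two asymptotic values, they would alternate, and $Y_0Y_1$ would be a constant multiple of $Y_kY_{k+1}$ for every $k$. By Lemma~\ref{lem:growth}, this nonzero entire function would tend to zero at infinity, which is impossible. So $H(a)\in\mathcal{X}^*$ by Lemma~\ref{lem:three}. Taking $y_1,y_2$ with fixed initial data at $z=0$, we see from~\eqref{eqn:values} that $H$ is holomorphic.

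Both manifolds have dimension $n$, so it remains to show that $dH_a(\alpha)=0$ implies $\alpha=0$. Consider the equations with coefficients $a+s\alpha$ for small $s\in\mathbb{C}$, and write $\delta$ for $\partial/\partial s$ at $s=0$. Choose a basis $y_1,y_2$, holomorphic in $s$, for which all the $c_k$ are finite. After a further holomorphic change of basis, trivial at $s=0$, three distinct $c_k$ are independent of $s$. The others are then coordinates on $\mathcal{X}^*$, so $\delta c_k=0$ for all~$k$.

Put $f=y_1/y_2$. At $s=0$, the function
\[
\xi=\frac{\delta f}{f'}=\frac{y_2\,\delta y_1-y_1\,\delta y_2}{W(y_2,y_1)}
\]
is entire, since the Wronskian is a nonzero constant. By~\eqref{eqn:values}, the solution $y_1-c_ky_2$ is a nonzero multiple of $Y_k$. Hence
\[
g:=\frac{f-c_k}{f-c_{k+1}}=\lambda(s)\frac{Y_k}{Y_{k+1}}
\]
with $\lambda$ holomorphic and nonzero. Since $\delta c_k=\delta c_{k+1}=0$, the chain rule gives
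\[
\xi=\frac{\delta g}{g'}=\frac{Y_kY_{k+1}}{W(Y_{k+1},Y_k)}\left(\frac{\delta\lambda}{\lambda}+\frac{\delta Y_k}{Y_k}-\frac{\delta Y_{k+1}}{Y_{k+1}}\right).
\]
By Lemma~\ref{lem:growth}, $\xi=O(|z|^{-1/2})$ on each $V_k$. Thus $\xi=0$ by Liouville's theorem, and $\delta f=0$. The Schwarzian derivative of $f$ is $-2P_{a+s\alpha}$, so $\sum_j\alpha_jz^j=\delta P_{a+s\alpha}=0$ and $\alpha=0$.
\end{proof}

Since $Y_{k+1}(\omega z,\omega\cdot a)=Y_k(z,a)$, the map $H$ also intertwines the action of $\omega$ on $\mathbb{C}^n$ with the cyclic shift of configurations.

\section{Stability conditions and the cluster variety}
\label{sec:stab}

It remains to recall the two identifications by which $F$ is defined.

Let $\mathcal{D}$ be the $\mathrm{CY}_3$ triangulated category of modules with finite-dimensional cohomology over the Ginzburg algebra of the $A_n$ quiver. Then $\Sigma(A_n)=\Stab^\circ(\mathcal{D})/\Sph(\mathcal{D})$ is the quotient of the distinguished component of its space of stability conditions by the group generated by spherical twists. A number $s\in\mathbb{C}$ acts on this space, multiplying central charges by $e^{-i\pi s}$. Let $\Delta\subset\mathbb{C}^n$ be the set of $a$ for which $P_a$ has a multiple zero. We state the first identification in the normalization of~\cite{A}.

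\begin{theorem}[\cite{Ikeda}, Theorem~1.1; \cite{BS}]
\label{thm:dictionary}
There is a biholomorphism $\Sigma(A_n)\cong\mathbb{C}^n\setminus\Delta$ under which $s\in\mathbb{C}$ acts by $a\mapsto e^{-2\pi is/m}\cdot a$. It identifies each chamber with the set of saddle-free polynomials having a given WKB triangulation.
\end{theorem}

On the other side, each diagonal of a triangulation $T$ lies in a quadrilateral, and a configuration in $\mathcal{X}_T$ assigns a cross ratio to this quadrilateral. By~\cite{FG}, these cross ratios give an isomorphism $\mathcal{X}_T\cong(\mathbb{C}^*)^n$, and under a flip they change by the cluster transformation used to glue the tori of $\mathcal{X}(A_n)$. They thus define a map $\mathcal{X}^*\to\mathcal{X}(A_n)$ that identifies each open set $\mathcal{X}_T$ with the cluster torus of~$T$. By definition, $F$ is the composite
\[
\Sigma(A_n)\cong\mathbb{C}^n\setminus\Delta\stackrel{H}{\longrightarrow}\mathcal{X}^*\longrightarrow\mathcal{X}(A_n).
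\]
It is well defined and a local biholomorphism by Theorem~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ correspond to $a$ under Theorem~\ref{thm:dictionary}. Then $P_a$ is saddle-free with WKB triangulation~$T$. If $\hbar=e^{i\pi s}$ with $|\Re s|<1/2$, then $e^{-2\pi is/m}=\hbar^{-2/m}$, so $F_\hbar(\sigma)$ is the point given by the configuration $H_\hbar(a)$. The result is therefore Theorem~\ref{thm:generic}.
\end{proof}

\end{document}
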